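\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{claim}{Claim}
\newtheorem{property}{Property}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vt}{\mathbf t}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\blank}{{\circ}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dig}{\mathrm{dig}}
\newcommand{\val}{\mathrm{val}}

\begin{document}
\title{Flip Distance Between Combinatorial Triangulations is NP-complete and Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wagner showed in 1936 that any two maximal planar graphs on $n$ vertices are related by flips, but the complexity of finding the least number of flips has remained open. We prove that the problem is NP-complete, for both labelled and unlabelled graphs. For unlabelled graphs it is NP-hard even to approximate the distance within a factor $n^{\delta}$, for some $\delta>0$. The same inapproximability holds for the number of Pachner moves between two triangulations of any fixed closed manifold of dimension at least two, and in particular of the 3-sphere.
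\end{abstract}

\section{Introduction}

A combinatorial \emph{triangulation} is a simple maximal planar graph with at least four vertices, embedded in the sphere. If an edge $ab$ lies in the faces $abc$ and $abc'$, and $cc'$ is not an edge, then the \emph{flip} $ab\to cc'$ deletes $ab$ and inserts $cc'$. Any two triangulations with the same number of vertices are related by flips~\cite{Wag36}, and the least number needed is their \emph{flip distance}. In the \emph{labelled} version the triangulations share a vertex set and the target graph must be reached exactly. In the \emph{unlabelled} version it is enough to reach an isomorphic copy.

When Lubiw and Pathak~\cite{LP15} proved that flip distance is NP-complete for planar point sets, they named four cases that remained open: convex polygons, simple polygons, and labelled and unlabelled maximal planar graphs. The first two have since been settled~\cite{Dor26,AMP15}. We prove that the last two are NP-complete as well.

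Our main result is that unlabelled flip distance is NP-hard to approximate within a polynomial factor. The reason is that it can express the distance from a point to a lattice.

\subsection{Flip distance and Pachner distance}

The flip is a two-dimensional case of the \emph{Pachner moves}, or bistellar moves, which connect any two triangulations of a closed piecewise linear manifold up to isomorphism~\cite{Pac91}. These moves are a basic tool for recognizing and simplifying 3-manifolds, and the number of moves needed has been studied both theoretically~\cite{Mij03} and experimentally~\cite{Bur11}. Low dimensions are of most interest, since from dimension five on this number has no computable upper bound~\cite{Nab96}.

Tillmann and Tsvietkova~\cite{TT26} recently gave the first NP-hardness result for moves between triangulations of the 3-sphere. Their problem allows sparse degree-two edge collapses and their inverses in addition to Pachner moves. Our reduction gives NP-hardness for Pachner moves alone, with a polynomial gap, on every closed manifold of dimension at least two.

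\subsection{Other settings and related work}

Most work on combinatorial flips concerns the largest possible distance; see the survey~\cite{BV12}. For unlabelled triangulations it lies between $7n/3-O(1)$~\cite{Fra17} and $5n+O(1)$~\cite{CHKTW18}. Since planar isomorphism is in P, this gives a trivial $O(n)$-approximation. For labelled triangulations the largest distance is $\Theta(n\log n)$~\cite{STT92}, and Kanj et al.~\cite{KSX17} showed that computing the distance is fixed-parameter tractable.

In the geometric setting, Lubiw and Pathak~\cite{LP15} and Pilz~\cite{Pil14} proved NP-hardness for point sets, and Pilz also proved APX-hardness. Aichholzer et al.~\cite{AMP15} proved NP-hardness for simple polygons, and Dorfer~\cite{Dor26} for convex polygons. In all these problems the vertices have fixed positions, whereas on the sphere a vertex can travel anywhere. A related problem without fixed positions, nearest neighbour interchange distance between trees, is NP-complete with or without labels~\cite{DHJLTZ97}.

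We borrow several ideas. Replacing the edges of a planar graph by ``channels'' comes from~\cite{LP15,Pil14}, although our channels work differently. A Steiner-type problem was reduced to flip distance in~\cite{AMP15}. Komuro~\cite{Kom97} bounded flip distance from below by comparing degree sequences, and we apply such a count on one side of a separating cycle.

\section{Unlabelled triangulations}
\label{sec:unlabelled}

In the \emph{closest vector problem} (CVP) we are given an integer matrix $B_0$ with linearly independent columns and an integer vector $\vt_0$. The quantity to compute is
\[
\dist=\min\{\|\vt_0-B_0\vx\|_1 : \vx \text{ integral}\}.
\]
To \emph{approximate} a quantity within a factor $\alpha$ is to return a number between it and $\alpha$ times it.

\begin{theorem}
\label{thm:main}
Consider the flip distance between two unlabelled $n$-vertex triangulations.
\begin{enumerate}
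\item[(a)] Deciding whether it is at most a given number is NP-complete.
\item[(b)] For some $\delta>0$, approximating it within $n^\delta$ is NP-hard.
\item[(c)] If it can be approximated in polynomial time within $n^{1/2-\varepsilon}$ for some $\varepsilon\in(0,1/2)$, then CVP can be approximated in polynomial time within a factor polynomial in the bit length of the input.
\end{enumerate}
\end{theorem}

No algorithm for CVP as in (c) is known, and lattice-based cryptography rests on the belief that such algorithms do not exist; see~\cite{Reg09}.

For (a) and (b) we use the following known results. Given a binary linear code of length $\nu$, a word $\vt_0\in\{0,1\}^\nu$ and a positive integer $\rho$, it is NP-hard to distinguish whether the Hamming distance from $\vt_0$ to the code is at most $\rho$ or more than $g\rho$. Arora et al.~\cite{ABSS97} proved this for every constant $g$. It was proved for $g=\nu^{1/200}$ in~\cite[Chapter 7]{Ope26}, and Song~\cite{Son26} raised the exponent to any constant below 1. Only part (b) needs the recent results.

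This problem is a special case of CVP. The integer vectors that reduce modulo 2 to codewords form a lattice, a basis is read off from a systematic generator matrix, and $\dist$ equals the Hamming distance.

\subsection{Proof idea}

Two \emph{hubs} are joined by many long parallel \emph{channels}. The two triangulations differ only in that a collection of \emph{tokens}, representing the target vector, lies near the first hub in one and near the second hub in the other. Carrying the tokens along a channel is too expensive.

Each channel, however, is filled with a periodic pattern of tokens, and one period represents a generator of the lattice. If we insert a period at one end and remove a period at the other, the channel is isomorphic to what it was before. In the absence of labels, a few flips near the hubs have thus carried one period all the way across. Lattice vectors can be carried cheaply in this way. Whatever remains of the target must be handled by altering tokens, at a cost proportional to its norm.

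We start with the operations needed near the hubs. A \emph{token} is a triangulated disk bounded by a triangle $xyz$. To \emph{load} it into a face $abc$, place it inside that face and add the edges $xa,xb,yb,yc,zc,za$, where both triangles are listed counterclockwise. There are three ways to do so, and each raises the degrees of the six corners by 2. A face may also be loaded with a single vertex, joined to its three corners. A \emph{dual path} is a sequence of faces in which consecutive faces share an edge.

\begin{property}
\label{prop:move}
Let some faces of a triangulation $T$ be loaded, and let a dual path of length $D$ in $T$ lead from a loaded face to an empty one. Then $O(D)$ flips move the load to the empty face, attached in any prescribed way, with no other net change. Nothing outside the faces of the path is altered at any time.
\end{property}
\begin{proof}
First suppose that the load is in $abc$ and the neighbouring face $abc'$ is empty. A single vertex $x$ is moved by $ab\to xc'$ followed by $xc\to ab$. A token attached as above is moved by
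\[
ab\to xc',\qquad xb\to yc',\qquad yc\to zb,\qquad zc\to ab .
\]
The flips $xa\to zb$, $yb\to xc$, $zc\to ya$ rotate a token within its face. Each inserted edge is absent when it is inserted, so all these flips are legal.

In general, apply these steps in the triangulation formed by $T$ and all the other loads. The six or three faces surrounding another load form a dual cycle, so we can pass that load in a bounded number of steps.
\end{proof}

The cost in Property~\ref{prop:move} does not depend on the sizes of the tokens.

A \emph{letter} is either a token with a chosen way of attaching it, or the \emph{blank} $\blank$. Given $q\ge3$ words $W_1,\dots,W_q$ of length at least 4, we define a triangulation $T(W_1,\dots,W_q)$. It has two hubs $A,Z$ and \emph{poles} $N_1,\dots,N_q$, with $N_{q+1}=N_1$. Channel $j$ consists of a path $A=p_0,p_1,\dots,p_{|W_j|}=Z$ whose vertices are all adjacent to $N_j$ and $N_{j+1}$; see Figure~\ref{fig:channel}. At \emph{position} $h$ it has an \emph{upper face} $N_jp_{h-1}p_h$ and a \emph{lower face} $N_{j+1}p_{h-1}p_h$. If the $h$th letter of $W_j$ is a token, we load it into the upper face.

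\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \i/\j in {0/1,1/2,4/5,5/6} {\fill[gray!30] (4,1.6)--(\i,0)--(\j,0)--cycle;}
\foreach \i in {0,...,8} {\draw (4,1.6)--(\i,0)--(4,-1.6); \fill (\i,0) circle (1.5pt);}
\draw (0,0) node[left]{$A$} -- (8,0) node[right]{$Z$};
\node[above] at (4,1.6) {$N_j$};
\node[below] at (4,-1.6) {$N_{j+1}$};
\end{tikzpicture}
\caption{A channel with two periods. Each shaded face holds a token.}
\label{fig:channel}
\end{figure}

\begin{property}
\label{prop:rearrange}
Suppose that the words $U_1\cdots U_q$ and $U'_1\cdots U'_q$ consist of the same $D$ letters up to order, and that $|V_j|\ge4$ for all $j$. Then $O(D(D+q))$ flips transform $T(U_1V_1,\dots,U_qV_q)$ into $T(U'_1V_1,\dots,U'_qV_q)$, without altering any face beyond the third letter of any $V_j$. The symmetric statement holds for suffixes.
\end{property}
\begin{proof}
We show how to transfer the letter at position $h$ of prefix $j$ to position $h'$ of prefix $j'\ne j$. Denote the path vertices of the two channels by $p_i$ and $p'_i$.

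Park any tokens at positions $h,h+1$ of channel $j$ and position $h'$ of channel $j'$ in the first three lower faces of a third channel. Now $p_h$ has degree 4. The flip $N_jp_h\to p_{h-1}p_{h+1}$ shortens channel $j$ and leaves $p_h$ as the load of a lower face. Move it to the lower face at position $h'$ of channel $j'$. The flip $p'_{h'-1}p'_{h'}\to N_{j'}p_h$ then lengthens that channel. Finally, move the parked tokens to their new positions.

All these moves can follow dual paths of length $O(D+q)$ that run along the channels and around $A$. By Property~\ref{prop:move} a transfer takes $O(D+q)$ flips. Two transfers move a letter within one prefix. Building each $U'_j$ from its last letter to its first therefore takes at most $2D$ transfers in total.
\end{proof}

\subsection{Details of the reduction}
\label{sec:details}

Fix an instance $B_0,\vt_0$ of CVP and a positive integer $\rho$, of total bit length $s$. We first make the numbers small by writing them in binary. The proof is in the appendix.

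\begin{claim}
\label{claim:digits}
In polynomial time we can compute $B\in\{-2,\dots,2\}^{r\times m}$, $\vt\in\{-1,0,1\}^r$ and positive integers $\lambda_1,\dots,\lambda_r$ such that:
\begin{enumerate}
\item[(i)] $\sum_i\lambda_i|(\vt-B\vx)_i|\ge\dist$ for every $\vx\in\mathbb Z^m$;
\item[(ii)] if $\dist\le\rho$, then there is $\vx\in\mathbb Z^m$ with $\|\vx\|_\infty\le m+2$ such that $\ve=\vt-B\vx$ lies in $\{-1,0,1\}^r$ and $\sum_i\lambda_i|e_i|\le\rho$.
\end{enumerate}
\end{claim}

The construction depends on integer weights $w_1,\dots,w_r\ge r+3$ and an integer $P$, which we choose in Section~\ref{sec:together}. For $\vv\in\mathbb Z^r$ put
\[
\|\vv\|_w=\sum_i w_i|v_i|,\qquad \widehat{\vv}=(2w_1v_1,\dots,2w_rv_r).
\]

\paragraph{The tokens.}
Every vertex has a \emph{charge} in $\mathbb Z^r$ that depends only on its degree. For $1\le i\le r$, the charge is the $i$th unit vector if the degree is $2i+8$, and minus that vector if the degree is $2i+7$. All other degrees give charge zero. The charge of a set of vertices is the sum of their charges.

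To build the token $\theta_i^+$, start with a triangle $xyz$ and put $z_0=z$. For $h=1,\dots,2w_i$, load the face $xyz_{h-1}$ with a new vertex $z_h$. Then, separately for each odd $h$, put $c_0=z_{h+1}$ and load the face $xz_hc_{l-1}$ with a new vertex $c_l$ for $l=1,\dots,2i+4$. The token $\theta_i^-$ is obtained by making the flip $z_hc_2\to c_1c_3$ for each odd $h$. Thus $w_i$ flips \emph{switch} either token to the other.

For odd $h$, the vertex $z_h$ has degree $2i+8$ in $\theta_i^+$ and $2i+7$ in $\theta_i^-$. Once the token is loaded, $x$ and $y$ have degree at least $2w_i+4>2r+8$, and its remaining vertices have degree at most 5. So the charge of $\theta_i^\pm$ is $\pm w_i$ times the $i$th unit vector. We fix one way of attaching these tokens and regard them as letters.

\paragraph{The two triangulations.}
For $\vv\in\mathbb Z^r$, let $\omega(\vv)$ be the word that lists, for $i=1,\dots,r$, exactly $2|v_i|$ copies of $\theta_i^+$ if $v_i\ge0$ and of $\theta_i^-$ otherwise. Its tokens have total charge $\widehat\vv$. Let $\vb_1,\dots,\vb_m$ be the columns of $B$, let $q=m+r+2$, and define the \emph{periods}
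\[
u_j=\omega(\vb_j)\,\blank\blank\quad(1\le j\le m),\qquad
u_{m+i}=\theta_i^+\theta_i^-\,\blank\blank\quad(1\le i\le r),\qquad
u_{q-1}=\blank .
\]
The two triangulations are
\begin{align*}
T_1&=T\bigl(u_1^P,\dots,u_{q-1}^P,\ \omega(\vt)\,\blank^P\,\omega(-\vt)\bigr),\\
T_2&=T\bigl(u_1^P,\dots,u_{q-1}^P,\ \blank^P\,\omega(-\vt)\,\omega(\vt)\bigr).
\end{align*}
They have the same number of vertices. For use in Section~\ref{sec:manifolds}, let $f$ denote, in each of them, the lower face at the $\lceil P/2\rceil$th blank of channel $q$.

We first show how a close lattice vector gives a short flip sequence.

\begin{property}
\label{prop:upper}
There is a polynomial $\Pi=\Pi(m,r)$, independent of $P$ and the weights, such that the following holds. If $P\ge\Pi$ and $\vx,\ve$ are as in Claim~\ref{claim:digits}(ii), then at most $2\|\ve\|_w+\Pi$ flips transform $T_1$ into $T_2$. The face $f$ of $T_1$ is never altered and becomes the face $f$ of $T_2$.
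\end{property}
\begin{proof}
Write $[U]$ for the vector that counts how often each letter occurs in the word $U$. We claim that there are integers $\xi_j$ with
\begin{equation}
\label{eq:letters}
[\omega(\vt)]-\sum_{i=1}^r e_i\bigl([\theta_i^+]-[\theta_i^-]\bigr)=\sum_{j=1}^{q-1}\xi_j[u_j].
\end{equation}
Take $\xi_j=x_j$ for $j\le m$. Then the count of $\theta_i^+$ minus the count of $\theta_i^-$ is $2t_i-2e_i=2(B\vx)_i$ on both sides. Hence we can choose $\xi_{m+i}$ to make both counts agree, and finally $\xi_{q-1}$ to make the count of blanks agree. All $|\xi_j|$ are less than an integer $R=O(m^2r)$ that depends only on $m$ and $r$. Assume that $P\ge2R+8$.

At $A$, consider the prefixes $u_j^R$ of the first $q-1$ words and the prefix $\omega(\vt)$ of the last. Together they contain every kind of token. For each $i$, switch one $\theta_i^+$ if $e_i=1$ and one $\theta_i^-$ if $e_i=-1$. This takes $\|\ve\|_w$ flips. By \eqref{eq:letters} and Property~\ref{prop:rearrange}, we can now rearrange the prefixes into $u_j^{R+\xi_j}$ for $j<q$ and the empty prefix in channel $q$. The words have become $u_j^{P+\xi_j}$ and $\blank^P\omega(-\vt)$.

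At $Z$, consider the suffixes $u_j^R$ for $j<q$ and the empty suffix in channel $q$. Make the opposite switches, with another $\|\ve\|_w$ flips. By \eqref{eq:letters} we can rearrange the suffixes into $u_j^{R-\xi_j}$ and $\omega(\vt)$. The result is $T_2$.

Each rearrangement concerns $O(Rmr)$ letters, so its cost is polynomial in $m$ and $r$. Neither reaches $f$.
\end{proof}

Next we show that every short flip sequence gives a close lattice vector. Let $\Delta$ be the largest degree in $T_2$ of a vertex other than a pole. It does not depend on $P$, and $2r+8\le\Delta=O(q+r\max_i w_i)$.

\begin{property}
\label{prop:lower}
If $K$ flips transform $T_1$ into an isomorphic copy of $T_2$ and $P\ge\Delta+4K+4$, then $\|\vt-B\vx\|_w\le4K+2$ for some $\vx\in\mathbb Z^m$.
\end{property}
\begin{proof}
Say that the flip $ab\to cc'$ \emph{involves} $a,b,c,c'$. Each channel of $T_1$ has at least $P-1>4K$ path vertices that lie between two blanks. Choose one of them, $o_j$, in channel $j$ that is involved in no flip. It has degree 4 throughout, and the cycle
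\[
C=N_1o_1N_2o_2\cdots N_qo_q
\]
is present throughout. Let $X$ be the set of vertices strictly on the same side of $C$ as $A$. This set never changes. We compare its initial and final charges.

For each maximal run of tokens in a word of $T_1$ or $T_2$, form a \emph{cluster} from the vertices of these tokens and the path vertices between consecutive ones. A cluster induces a connected subgraph. Inner path vertices have degree at most 8 and poles have degree more than $\Delta$, so neither carries any charge. Thus only the hubs can carry charge outside the clusters.

In $T_1$, the set $X$ contains $A$ but not $Z$. It contains the cluster $\omega(\vt)$ of channel $q$ but not the cluster $\omega(-\vt)$, and a whole number of clusters from each other channel. So its initial charge is within $\ell_1$-distance 1 of $\widehat\vt+\widehat{B\vx'}$ for some $\vx'\in\mathbb Z^m$.

Let $\varphi$ be an isomorphism from the final triangulation to $T_2$. A pole ends with degree at least $P-K>\Delta$, so $\varphi$ maps the poles onto the poles. Therefore $\varphi(o_j)$ has degree 4 and is adjacent to two poles. No vertex of a cluster is like this: a token vertex is adjacent to at most one pole, and a path vertex of a cluster has degree 8. So the clusters of $T_2$ avoid $\varphi(C)$. Being connected, each is either contained in $\varphi(X)$ or disjoint from it.

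Every cluster of $T_2$ has charge $\widehat{\vb}_j$ for some $j$, or zero. In particular, the cluster $\omega(-\vt)\omega(\vt)$ has charge zero. Hence the final charge of $X$ is within $\ell_1$-distance 2 of $\widehat{B\vx''}$ for some $\vx''\in\mathbb Z^m$.

A flip changes four degrees, so it changes the charge of $X$ by at most 8 in $\ell_1$-norm. With $\vx=\vx''-\vx'$ we obtain $2\|\vt-B\vx\|_w\le8K+3$.
\end{proof}

\subsection{Putting it all together}
\label{sec:together}

\begin{lemma}
\label{lem:gap}
There is a constant $\kappa$ with the following property. Given $B_0,\vt_0,\rho$ of bit length $s$ and a positive integer $g$, we can compute, in time polynomial in $s$ and $g$, an integer $k$ and two triangulations with $n\le g^2s^\kappa$ vertices such that:
\begin{itemize}
\item if $\dist\le\rho$, then their flip distance is at most $k$;
\item if $\dist>g\rho$, then their flip distance is more than $gk/\kappa$.
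\end{itemize}
\end{lemma}
\begin{proof}
Construct $T_1$ and $T_2$ with
\begin{gather*}
Q=\Pi+2r(r+4),\qquad w_i=r+3+\min\{\lceil Q\lambda_i/\rho\rceil,\ gQ\},\\
P=\Delta+4gQ+4,\qquad k=3Q.
\end{gather*}
Each of the $q$ words has $O(rP)$ letters, each token has $O(rgQ)$ vertices, and $P=O(q+rgQ)$. Since $q,r,Q$ are polynomial in $s$, this gives $n\le g^2s^{O(1)}$.

Suppose that $\dist\le\rho$. The vector $\ve$ of Claim~\ref{claim:digits}(ii) has $\|\ve\|_w\le Q+r(r+4)$. By Property~\ref{prop:upper} the flip distance is at most $3Q$.

Suppose that $\dist>g\rho$. We claim that every vector $\ve=\vt-B\vx$ with $\vx\in\mathbb Z^m$ has $\|\ve\|_w\ge gQ$. This is clear if $e_i\ne0$ for some $i$ with $w_i\ge gQ$. Otherwise $w_i\ge Q\lambda_i/\rho$ whenever $e_i\neq0$, and it follows from Claim~\ref{claim:digits}(i). By Property~\ref{prop:lower}, the flip distance $K$ satisfies $K>gQ$ or $4K+2\ge gQ$. In both cases $K\ge gQ/8=gk/24$.
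\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The distance is $O(n)$, so a flip sequence and an isomorphism form a certificate of polynomial size. For hardness, apply Lemma~\ref{lem:gap} to the instances of~\cite{ABSS97} with a constant $g\ge\kappa$.

(b) An approximation within any factor at most $g/\kappa$ distinguishes the two cases of Lemma~\ref{lem:gap}. Apply the lemma to codes of length $\nu$ with $g=\lfloor\nu^{1/200}\rfloor$. Then $n\le\nu^{O(1)}$, so $n^\delta\le g/\kappa$ for a suitable constant $\delta>0$ and all large $\nu$.

(c) Take $g=\lceil(\kappa s^{\kappa/2})^{1/(2\varepsilon)}\rceil$, which is polynomial in $s$. Then
\[
n^{1/2-\varepsilon}\le g^{1-2\varepsilon}s^{\kappa/2}\le g/\kappa ,
\]
so we can distinguish $\dist\le\rho$ from $\dist>g\rho$ in polynomial time. Linear algebra decides whether $\dist=0$. If it is not zero, trying $\rho=1,2,4,\dots$ approximates it within a polynomial factor.
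\end{proof}

\section{Triangulations of manifolds}
\label{sec:manifolds}

Fix a closed connected piecewise linear manifold $M$ of dimension $d\ge2$. Its triangulations are the simplicial complexes piecewise linearly homeomorphic to it. Their $d$-faces are \emph{facets} and their $(d-1)$-faces are \emph{ridges}.

Let $\sigma,\tau$ be disjoint nonempty sets with $|\sigma|+|\tau|=d+2$. Suppose that $\tau$ is not a face, and that the facets containing $\sigma$ are exactly the sets $(\sigma\cup\tau)-v$ with $v\in\tau$. The \emph{Pachner move} $(\sigma,\tau)$ replaces them by the sets $(\sigma\cup\tau)-v$ with $v\in\sigma$. It \emph{involves} the vertices of $\sigma\cup\tau$. It creates a vertex if $|\tau|=1$ and deletes one if $|\sigma|=1$. The \emph{Pachner distance} is the least number of moves from one triangulation to an isomorphic copy of another.

\begin{theorem}
\label{thm:manifolds}
For some $\delta>0$, it is NP-hard to approximate within $n^\delta$ the Pachner distance between two triangulations of $M$ with $n$ facets. Part (c) of Theorem~\ref{thm:main} also holds for this distance.
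\end{theorem}

We lift the construction of Section~\ref{sec:details}. Let $J=\{\alpha_1,\dots,\alpha_{d-1}\}$ be a set of new elements. For a triangulation $T$ of the 2-sphere, the sets $F\cup(J-\alpha_i)$, with $F$ a triangular face of $T$, are the facets of a $d$-sphere, namely the join of $T$ with the boundary of the simplex $J$. For $d\ge3$ we call the vertices $\alpha_i$ \emph{apexes}. For $d=2$ the join is $T$ itself and there are no apexes.

Fix a triangulation $M_0$ of $M$. If $T$ has the face $f$, delete the facet $f\cup(J-\alpha_1)$ from the join, delete a fixed facet from $M_0$, and identify the two boundaries by a fixed bijection. This connected sum is a triangulation $M(T)$ of $M$.

The following property is an instance of a standard way to lift moves to joins; see~\cite{Lic99}.

\begin{property}
\label{prop:lift}
If a flip transforms $T$ into $T'$ without altering $f$, then $d-1$ Pachner moves transform $M(T)$ into $M(T')$. None of them creates or deletes a vertex.
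\end{property}
\begin{proof}
Let the flip be $ab\to cc'$. Neither $ab$ nor $cc'$ is an edge of $f$, so neither lies in a facet from $M_0$. For $i=1,\dots,d-1$, make the move with
\[
\sigma_i=\{a,b\}\cup\{\alpha_h:h>i\},\qquad \tau_i=\{c,c'\}\cup\{\alpha_h:h<i\}.
\]
Name a facet contained in $\{a,b,c,c'\}\cup J$ by the pair of elements that it omits. We claim that just before move $i$ the facets containing $ab$ or $cc'$ are
\[
\{c,\alpha_h\},\{c',\alpha_h\}\ \ (h\ge i),\qquad
\{a,\alpha_h\},\{b,\alpha_h\}\ \ (h<i),\qquad
\{\alpha_h,\alpha_l\}\ \ (h<i\le l).
\]
This holds for $i=1$. Every listed pair meets $\tau_i$, so $\tau_i$ is not a face. The listed pairs that miss $\sigma_i$ are $\{v,\alpha_i\}$ with $v\in\tau_i$. Hence the move is legal. It replaces these pairs by $\{v,\alpha_i\}$ with $v\in\sigma_i$, which gives the list for $i+1$. The list for $i=d$ describes $M(T')$.
\end{proof}

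For the lower bound, define the \emph{degree} of a vertex as the number of facet corners at it, divided by $d-1$. The vertices of $T$ outside $f$ then have the same degree in $M(T)$ as in $T$. Charges and clusters are defined as before. Call the poles and apexes \emph{heavy}; their degrees are at least $P$. Let $\Delta$ now be the largest degree of any other vertex of $M(T_2)$, rounded up, and let $\mu$ be the number of vertices of $M_0$ plus 2.

\begin{property}
\label{prop:lower-manifold}
If $K$ Pachner moves transform $M(T_1)$ into an isomorphic copy of $M(T_2)$ and $P\ge\Delta+(d+1)^2K+4$, then $\|\vt-B\vx\|_w\le(d+2)K+\mu$ for some $\vx\in\mathbb Z^m$.
\end{property}
\begin{proof}
Since $P-3>(d+2)K$, we can choose in each channel a vertex $o_j$ between two blanks that is not on $f$ and is involved in no move. Define the cycle $C$ of $T_1$ as before, and let $Y$ consist of the heavy vertices and the $o_j$. A move changes a degree by at most $(d+1)^2$, so the heavy vertices always have degree more than $\Delta$. In particular, no vertex of $Y$ is deleted.

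Colour a facet $F\cup(J-\alpha_i)$ red if $F$ is on the same side of $C$ as $A$, and blue otherwise. Give the facets from $M_0$ the colour of the facet they replaced. A ridge between facets of different colours has the form $\{N,o_j\}\cup(J-\alpha_i)$ with $N$ a pole. It contains some $o_j$, and all its vertices are in $Y$.

Any two facets removed by a move share a ridge whose vertices are all involved in the move. They therefore have the same colour, and we give this colour to the new facets. Thus the set of ridges between different colours never changes.

The facets at a vertex are connected through ridges at that vertex. So all facets at a vertex outside $Y$ have one colour, which stays the same as long as the vertex exists. Adjacent vertices outside $Y$ have the same colour. Let $X$ be the current set of red vertices outside $Y$. A move changes the charge of $X$ by at most $2(d+2)$ in $\ell_1$-norm, even if it creates or deletes a vertex.

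In $M(T_1)$ and $M(T_2)$, only the hubs and the vertices of $M_0$ can carry charge outside the clusters. As before, the initial charge of $X$ is therefore within $\mu$ of some $\widehat\vt+\widehat{B\vx'}$.

The final isomorphism $\varphi$ maps the heavy vertices onto the heavy vertices. Let $\eta$ be the number of apexes. Then $\varphi(o_j)$ has degree 4 and has $\eta+2$ heavy neighbours. A token vertex has at most $\eta+1$ heavy neighbours, and a path vertex of a cluster has degree 8. So every cluster avoids $\varphi(Y)$, and is contained in $\varphi(X)$ or disjoint from it. The final charge of $X$ is thus within $\mu$ of some $\widehat{B\vx''}$. Taking $\vx=\vx''-\vx'$ gives $2\|\vt-B\vx\|_w\le2(d+2)K+2\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}]
Repeat the proof of Lemma~\ref{lem:gap} for $M(T_1)$ and $M(T_2)$, with the same formula for $w_i$ and with
\[
Q=\Pi+2r(r+4)+2\mu,\qquad P=\Delta+(d+1)^2gQ+4,\qquad k=3(d-1)Q.
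\]
The number of facets is at most $g^2s^{O(1)}$. If $\dist\le\rho$, then $k$ moves suffice by Properties~\ref{prop:upper} and~\ref{prop:lift}. If $\dist>g\rho$, then at least $gQ/(2d+4)$ moves are needed by Property~\ref{prop:lower-manifold}. So the lemma holds with a constant $\kappa$ depending on $M$, and the proofs of Theorem~\ref{thm:main}(b) and (c) apply unchanged.
\end{proof}

As before, NP-hardness within every constant factor needs only~\cite{ABSS97}. The proof also covers two common variants. The upper bound never creates or deletes a vertex, so for $d=3$ we may allow only the 2--3 and 3--2 moves. The lower bound never uses that the intermediate triangulations are simplicial complexes, so we may allow generalized triangulations, in which simplices are glued in pairs along ridges.

\section{Labelled triangulations}

\begin{theorem}
\label{thm:labelled}
Deciding whether two labelled triangulations have flip distance at most a given number is NP-complete.
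\end{theorem}

The problem is in NP because the distance is $O(n\log n)$~\cite{STT92}. Labels prevent us from shifting periodic channels, so vertices must now really travel. We show that using a channel costs two flips per path vertex, up to lower-order terms, however many vertices travel through it. A shortest flip sequence must therefore find a minimum Steiner tree.

We are given a square grid graph $\Gamma$ with edge set $E$, distinct terminals $A_0,\dots,A_h$ with $h\ge1$, and an integer $k$. Deciding whether a tree in $\Gamma$ with at most $k$ edges contains all the terminals is NP-complete. This follows from the strong NP-completeness of the rectilinear Steiner tree problem~\cite{GJ77} and the existence of an optimal tree on the grid lines~\cite{Han66}. We may assume that $h\le k\le|E|$. Enlarging the grid does not change the answer, so we may further assume that $|E|>2(k+1)$.

Subdivide every edge of $\Gamma$ with $L\ge3$ \emph{path vertices}. In each face, including the outer one, put a pole adjacent to all vertices on the boundary of that face. The result is a triangulation $T$. Each edge of $\Gamma$ has become a channel between two distinct poles, and each vertex of $\Gamma$ has become a hub of degree at most 8.

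Choose a face $F_i$ of $T$ at each terminal $A_i$; these faces are distinct. To obtain $T_1$, load $F_i$ with a new vertex $y_i$ for every $i$. To obtain $T_2$, load $F_{i+1}$ with $y_i$ instead, with indices modulo $h+1$.

\begin{property}
\label{prop:steiner-upper}
If a tree in $\Gamma$ with at most $k$ edges contains all terminals, then the flip distance is at most $2Lk+\beta k^2$, where $\beta$ is an absolute integer constant.
\end{property}
\begin{proof}
Consider a channel of the tree, with path vertices $p_1,\dots,p_L$, and choose one of its poles $N$. Flip $Np_i\to p_1p_{i+1}$ for $i=2,\dots,L-1$. Now $Np_1p_L$ is a face, and it is adjacent to a face at each of the two hubs of the channel.

After we do this for every channel of the tree, any two faces at its hubs are joined by a dual path of length $O(k)$. Using one spare face at $A_0$, we permute the $y_i$ by $h+2$ applications of Property~\ref{prop:move}, with $O(k^2)$ flips in total. Then we undo the flips in the channels.
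\end{proof}

For the lower bound, fix a sequence of $K<2L(k+1)$ flips from $T_1$ to $T_2$. A \emph{spoke} is an edge of $T$ from a path vertex to one of its two poles. A spoke is \emph{broken} if some flip removes it. A channel is \emph{used} if each of its $L$ path vertices has a broken spoke.

\begin{property}
\label{prop:connect}
The used channels connect all the terminals in $\Gamma$.
\end{property}
\begin{proof}
Otherwise some $A_i$ and $A_{i+1}$ are separated by a minimal edge cut of $\Gamma$ consisting of unused channels. In each of these choose a path vertex with two unbroken spokes. By planar duality these spokes form a cycle that separates $A_i$ from $A_{i+1}$. The cycle is present throughout, so no vertex changes sides. But $y_i$ starts adjacent to $A_i$ and ends adjacent to $A_{i+1}$.
\end{proof}

\begin{property}
\label{prop:steiner-lower}
If $u$ channels are used, then $K\ge2Lu-2|E|$.
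\end{property}
\begin{proof}
The embedding of a triangulation is unique up to reflection. At least $2L|E|>2K$ faces are common to $T_1$ and $T_2$, so one of them is never altered. Hence the sequence ends with the constructed embedding of $T_2$ and not its mirror image. In particular, the spokes at each pole have the same cyclic order at the start and at the end.

For every broken spoke, mark the first flip that removes it. If a path vertex has exactly one broken spoke, also mark the last flip that inserts that spoke. Each path vertex of a used channel accounts for two marks, and a flip receives at most one mark of each kind. It remains to show that at most $2|E|$ flips are marked twice. We show that, for each channel and each of its poles $N$, at most one such flip inserts a spoke of that channel at $N$.

Suppose that two such flips insert $Np$ and later $Np'$, and let $S$ be the other pole of the channel. The spokes $Sp$ and $Sp'$ are unbroken. The later flip is $N'p''\to Np'$, where $N'$ is a pole and the spoke $N'p''$ has been present from the start. The four vertices of a flip are distinct, so $N'\ne N$ and $p''\ne p'$. Also $p''\ne p$, since otherwise $N'p''$ would be the unbroken spoke $Sp$.

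From this flip on, the cycle $C=NpSp'$ is always present. The two new faces $Np'N'$ and $Np'p''$ lie on opposite sides of it. If $N'\ne S$, then $C$ separates $N'$ from $p''$ until the end. This is impossible, because $N'p''$ is an edge of $T_2$.

So $N'=S$. The edges $Sp$ and $Sp'$ divide the neighbourhood of $S$ into two angles. Until the flip, $Sp''$ lies in the angle that just afterwards contains the face $Np'S$. The vertex $p''$ is left on the other side of $C$, so at the end $Sp''$ lies in the other angle. Thus the cyclic order of $Sp,Sp',Sp''$ at $S$ has changed, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labelled}]
Take $L=\beta k^2+|E|+3$, so that the construction has polynomial size and
\[
2Lk+\beta k^2<2L(k+1)-2|E| .
\]
If the Steiner tree exists, then the flip distance is at most $2Lk+\beta k^2$ by Property~\ref{prop:steiner-upper}. Conversely, a sequence of at most this length uses at most $k$ channels by Property~\ref{prop:steiner-lower}, and they connect the terminals by Property~\ref{prop:connect}.
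\end{proof}

\section{Conclusion}

Flip distance is NP-complete for labelled and for unlabelled maximal planar graphs, which completes the list of cases posed in~\cite{LP15}. For unlabelled graphs, the best approximation ratio attainable in polynomial time is $n^{\Theta(1)}$ unless $\mathrm P=\mathrm{NP}$. The exponent remains open; in view of Theorem~\ref{thm:main}(c), it is natural to ask whether a ratio near $\sqrt n$ can be attained. For labelled graphs our reduction gives no constant-factor gap, and we do not know whether a constant-factor approximation exists.

\appendix
\section{Proof of Claim~\ref{claim:digits}}

Let $B_0$ have $r_0$ rows and $m_0$ columns. Apply Cramer's rule to a nonsingular $m_0\times m_0$ submatrix. This gives an integer $S$, polynomial in $s$, such that the following are all less than $2^S$ in absolute value: the number $\rho$, the entries of $B_0$ and $\vt_0$, and the entries of every $\vx_0$ with $\|\vt_0-B_0\vx_0\|_1\le\rho$.

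The new coordinates are the pairs $(i,h)$ with $1\le i\le r_0$ and $0\le h<2S$, and we put $\lambda_{i,h}=2^h$. For a vector $\vy$ in these coordinates, define $\val(\vy)_i=\sum_h2^hy_{i,h}$. The \emph{signed digits} of an integer are the binary digits of its absolute value, multiplied by its sign. For $\vv\in\mathbb Z^{r_0}$ with $\|\vv\|_\infty<2^{2S}$, let $\dig(\vv)_{i,h}$ be the $h$th signed digit of $v_i$. Then $\val(\dig(\vv))=\vv$.

Put $\vt=\dig(\vt_0)$. The matrix $B$ has two kinds of columns:
\begin{enumerate}
\item the vector $\dig(2^h\vb)$, for each column $\vb$ of $B_0$ and each $0\le h<S$;
\item the \emph{carry} $(i,h)$, which has entry 2 at $(i,h)$, entry $-1$ at $(i,h+1)$ and zeros elsewhere, for each $i$ and each $0\le h<2S-1$.
\end{enumerate}

The linear map $\val$ sends every column of $B$ into the lattice generated by $B_0$. Hence, for $\ve=\vt-B\vx$ with $\vx$ integral,
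\[
\sum_{i,h}2^h|e_{i,h}|\ge\|\val(\ve)\|_1\ge\dist .
\]
This proves (i).

For (ii), write $\vt_0=B_0\vx_0+\ve_0$ with $\|\ve_0\|_1\le\rho$, and put $\ve=\dig(\ve_0)$. Then $\sum 2^h|e_{i,h}|=\|\ve_0\|_1\le\rho$. Use the signed digits of the entries of $\vx_0$ as coefficients for the columns of the first kind, and let $\vy$ be $\vt-\ve$ minus this combination. Then $\val(\vy)=0$ and $\|\vy\|_\infty\le m_0S+2\le m+2$. Define
\[
\gamma_{i,h}=2^{-h-1}\sum_{l\le h}2^ly_{i,l}=-2^{-h-1}\sum_{l>h}2^ly_{i,l}.
\]
The first expression shows that $|\gamma_{i,h}|\le m+2$, and the second shows that $\gamma_{i,h}$ is an integer. Moreover $\gamma_{i,-1}=\gamma_{i,2S-1}=0$ and $y_{i,h}=2\gamma_{i,h}-\gamma_{i,h-1}$. So $\vy$ is the combination of the carries with coefficients $\gamma_{i,h}$. Together the two sets of coefficients form a vector $\vx$ with $\vt-B\vx=\ve$ and $\|\vx\|_\infty\le m+2$. \qed

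\end{document}
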